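\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Which powers of holomorphic functions are uniformly integrable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $B\subset \C^n$ be the open unit ball. This note is about the following problem.

\begin{ques}\label{q}
Fix $s<t$. Does $\int |f|^{-2s}$ control $\int |f|^{-2t}$, through one inequality that is valid for every holomorphic $f$ with $|f|\le 1$ on $B$? What if a holomorphic numerator is allowed?
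\end{ques}

Write $c_p(f)$ for the {\it log canonical threshold} of $f$ at $p$, the supremum of those $s$ for which $|f|^{-2s}$ is integrable near $p$. No inequality can hold if some threshold lies between $s$ and $t$. Shokurov's ACC conjecture, the central problem of \cite{K08}, predicted that every $b>0$ is the right end point of an interval $(a,b)$ free of $n$-variable thresholds. It was proved in \cite{dFEM} on manifolds and in \cite{HMX} on singular spaces.

As a statement about integrals, the ACC has two limitations. First, it only says when an integral is finite. Together with Montel's theorem and the semicontinuity theorem of \cite{DK}, it shows that one integral is locally bounded by some function of the other, but it does not say by which function.

Second, it fails once there is a numerator. For $f=x^p+y^q$ and $g=x^{i-1}y^{j-1}$, the function $|g|^2|f|^{-2s}$ is locally integrable iff $s<\min\{1,\frac ip+\frac jq\}$. These {\it jumping numbers} \cite{ELSV} are dense in $[0,1]$. Accordingly, in the openness theorems \cite{Ber, GZ1} and their effective forms \cite{GZ2}, the amount by which the exponent can be raised depends on $f$ and $g$.

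We remove both limitations. If the numerator is raised to an explicit power, then the exponent can be raised across a whole interval free of thresholds. The result is an inequality whose constant depends on neither $f$ nor $g$. Its algebraic form is a containment of multiplier ideals on every klt variety of a given dimension.

\section{Main results}

We use the terminology of \cite{KM} for pairs. Varieties are over $\C$, integrals are taken with respect to Lebesgue measure, and $f$ is never identically $0$.

\begin{defn}
Let $I\subset \Q\cap[0,1]$ be a set containing $0$ and $1$. Consider all lc pairs $(X,\Delta)$ of dimension $\le n$ with coefficients in $I$, and all regular functions $h\ne0$ vanishing at a point $x\in X$. Let $\T_n(I)$ be the set of the numbers
$$
\max\{u: (X,\Delta+u\dv h)\text{ is lc near }x\}.
$$
For the standard coefficients $I=\{1-\frac1m: m\ge1\}\cup\{1\}$ we write $\T_n$. This set contains the set $\mathcal{HT}_n$ of thresholds of holomorphic germs in $n$ variables, since these are also thresholds of polynomials \cite{K08}.
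\end{defn}

\begin{thm}[{\cite[Thm.1.1]{HMX}}]\label{hmx}
If $I$ has no infinite strictly decreasing sequence, then $\T_n(I)$ has no infinite strictly increasing sequence.
\end{thm}

Our answer to (\ref{q}) is the following.

\begin{thm}\label{main}
Let $0<a<s<t<b\le 1$ and assume that $(a,b)\cap \T_n=\emptyset$. Let
$$
K>\frac{t-a}{s-a}.
$$
Then there is a constant $C=C(n,s,t,K)$ such that
$$
\int_{\frac12B}\frac{|g|^{2K}}{|f|^{2t}}\ \le\ C\left(\int_B\frac{|g|^2}{|f|^{2s}}\right)^{K}
\eqno{(\ref{main}.1)}
$$
for all holomorphic functions $f,g$ on $B$ with $|f|\le1$.

If $a\in\mathcal{HT}_n$, then no such constant exists for $0<K<\frac{t-a}{s-a}$, even when $g=1$.
\end{thm}

For a klt pair $(X,\Delta)$ and a regular function $f$, let $\J(f^s)$ denote the multiplier ideal of $(X,\Delta+s\dv f)$. If $X$ is smooth and $\Delta=0$, it consists of those $g$ for which $|g|^2|f|^{-2s}$ is locally integrable.

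\begin{thm}\label{mult}
Let $(X,\Delta)$ be a klt pair of dimension $n$ with coefficients in $I$. Let $0<a<s<t<b\le1$ and assume that $(a,b)\cap\T_n(I)=\emptyset$. Then
$$
\J(f^s)^K\ \subset\ \J(f^t)
$$
for every regular function $f$ on $X$ and every integer $K\ge\frac{t-a}{s-a}$.
\end{thm}

When $\J(f^s)$ is the unit ideal, this says that no threshold lies in $(s,t]$. So (\ref{mult}) extends the ACC from the unit ideal to all multiplier ideals. It bounds $\J(f^t)$ from below, whereas subadditivity \cite{DEL} gives bounds from above.

By (\ref{hmx}), $\T_n\cap[0,b)$ has a largest element $a$ for every $0<b\le1$. Taking $s=\frac12(a+b)$ and $K=2$ gives the following.

\begin{cor}\label{square}
For every $n$ and every $0<b\le1$ there is an $s<b$ such that, for all $t\in(s,b)$,
\begin{enumerate}
\item $\int_{\frac12B}|g|^4|f|^{-2t}\le C(n,b,t)\bigl(\int_B|g|^2|f|^{-2s}\bigr)^2$ for all holomorphic $f,g$ on $B$ with $|f|\le1$, and
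\item $\J(f^s)^2\subset\J(f^t)$ for every regular function $f$ on every klt variety of dimension $n$. \qed
\end{enumerate}
\end{cor}

\begin{say}[Known values, and what is not proved]
The case $b=1$ corresponds to the Gap conjecture of \cite{K08}. For $n=1,2,3$ the largest element of $\T_n$ below $1$ is $\frac12,\frac56,\frac{41}{42}$; see \cite{K94, MP}. These are the thresholds of $z_1^2$, $z_1^2+z_2^3$ and $z_1^2+z_2^3+z_3^7$. Thus the bound on $K$ in (\ref{main}) is sharp in these cases, and (\ref{square}) holds with $s=\frac34,\frac{11}{12},\frac{83}{84}$. Gaps for surface pairs with other coefficients are computed in \cite{HS}.

Koll\'ar conjectures that in every dimension the largest element of $\mathcal{HT}_n$ below $1$ is given by Sylvester's sequence \cite{K08}. We do not prove this, and we obtain no new bound on the size of the gap. The constant $C$ in (\ref{main}) is not effective.

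In \cite[Conj.8]{K08} the Gap conjecture is written with both integrals over the whole ball. The local statement intended there is a theorem, but the printed version is false for $n\ge4$ because of boundary points; see (\ref{boundary}). In particular, the ball must shrink in (\ref{main}.1).
\end{say}

\begin{say}[Outline of the proof]\label{outline}
The order of growth of such an integral is decided by one divisor $E$ on a resolution. Let $A$ be its log discrepancy and $N=\mult_Ef$. The ratio $A/N$ need not be a threshold, so the ACC does not apply to it directly. We show that $A\le aN$ nevertheless. Otherwise, as the exponent is lowered from $t$ towards $a$, the minimal model program (MMP) has to contract $E$. The exponent at which it does so is a threshold on a singular space, and it lies in $(a,b)$.

If $A\le aN$, $N\ge0$ and $K\ge\frac{t-a}{s-a}$, then
$$
tN-A\ \le\ K(sN-A),
\eqno{(\ref{outline}.1)}
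$$
since the difference is $\bigl(K(s-a)-(t-a)\bigr)N+(K-1)(aN-A)$. This gives (\ref{mult}). Applied to one-parameter families, it gives a version of (\ref{main}.1) for polynomials of bounded degree. Finally, near the level $|f|=r$ we replace $f$ by Taylor polynomials on cubes of size $r^{1/k}$. A single degree $k$ works for all levels.
\end{say}

\section{Thresholds produced by the MMP}

Reading off a threshold from an extremal contraction is a standard device in the study of the ACC; compare \cite{MP, HMX, HLQ}. We need a version that follows a prescribed divisor.

We use \cite[Cor.1.4.2]{BCHM} in the following form. Let $Y\to X$ be a projective birational morphism of normal quasi-projective varieties, with $Y$ $\Q$-factorial. Let $\Theta,\Theta'\ge0$, and assume that $(Y,\Theta+\Theta')$ is klt and $K_Y+\Theta+\Theta'$ is nef over $X$. Then the $(K_Y+\Theta)$-MMP over $X$ with scaling of $\Theta'$ can be run, and it ends with a minimal model. The bigness assumption of \cite{BCHM} is automatic for a birational morphism.

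\begin{prop}\label{key}
Let $\pi:Y\to X$ be a projective birational morphism of normal quasi-projective varieties, with $Y$ smooth. Let $\Gamma\ge0$ be a $\Q$-divisor and $H\ge0$ an integral divisor on $Y$, such that $\Gamma+H$ has snc support. Let $E$ be a prime divisor with coefficient $1$ in $\Gamma$, and let $0<u_0<u_1$ be rational. Assume the following.
\begin{enumerate}
\item For some regular function $h$ on $X$, the coefficients of $\Gamma+uH-\epsilon\dv(h\circ\pi)$ lie in $[0,1)$ whenever $u\in[u_0,u_1]$ and $0<\epsilon\ll1$.
\item $K_Y+\Gamma+u_1H\sim_{\Q,X}D^+$, where $D^+\ge0$ does not contain $E$.
\item $K_Y+\Gamma+u_0H\sim_{\Q,X}D^-$, where $\pi_*D^-\le0$ and $E$ has positive coefficient in $D^-$.
\end{enumerate}
Then there are $u\in(u_0,u_1]$ and a birational contraction $Y\dashrightarrow Y'$ over $X$, with $Y'$ $\Q$-factorial and projective over $X$, such that the transforms $\Gamma',H'$ satisfy the following.
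\begin{enumerate}
\item[(4)] $(Y',\Gamma'+uH')$ is lc and $K_{Y'}+\Gamma'+uH'$ is nef over $X$.
\item[(5)] $E$ has log discrepancy $0$ for this pair, and $\mult_EH'>0$.
\end{enumerate}
\end{prop}

Proof. We denote a divisor and its transforms by the same letter. By (1), the pair $(Y,\Gamma+uH)$ is lc for $u\in[u_0,u_1]$. Fix a small rational $\epsilon>0$. Subtracting the principal divisor $\epsilon\dv(h\circ\pi)$ makes these pairs klt and changes no intersection number. So the result quoted above applies to them.

First run a $(K_Y+\Gamma+u_1H)$-MMP over $X$ with scaling of an ample divisor. It ends with a model $Y_1$ on which $K_{Y_1}+\Gamma+u_1H$ is lc and nef over $X$. A divisor contracted by this MMP is covered by curves that meet $D^+$ negatively, so it is a component of $D^+$. Hence $E$ survives on $Y_1$.

Next run the $(K_{Y_1}+\Gamma+u_0H)$-MMP over $X$ with scaling of $(u_1-u_0)H$. On the final model $D^-$ is nef over $X$, and its push-forward to $X$ is $\le0$. By the negativity lemma \cite[3.39]{KM}, $D^-\le0$ there. So $E$ is contracted at some step $\phi:Z\to Y'$.

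Let $R$ be the extremal ray of $\phi$. By the definition of scaling, there is a $u\in(u_0,u_1]$ such that $K_Z+\Gamma+uH$ is nef over $X$ and zero on $R$. Since $K_Z+\Gamma+u_0H$ is negative on $R$, we have $H\cdot R>0$.

The pair $(Y_1,\Gamma+uH)$ is lc. The earlier steps of the second MMP occur at values $\ge u$, so they are nonpositive for $K+\Gamma+uH$. Thus $(Z,\Gamma+uH)$ is lc. The contraction $\phi$ is crepant for this pair, which gives (4) and the first half of (5).

Finally write $\phi^*H'=H+eE$. From $H\cdot R>0$ and $E\cdot R<0$ we get $e>0$. \qed

\begin{lem}\label{adj}
In the situation of (\ref{key}) the following hold.
\begin{enumerate}
\item If $\dim X=n$ and the coefficients of $\Gamma'$ lie in $I$, then $u\in\T_n(I)$.
\item If $\dim X=n+1$, and $\Gamma'$ is reduced and contains the center of $E$, then $u\in\T_n$.
\end{enumerate}
\end{lem}

Proof. Pick a point $y$ in the center of $E$ on $Y'$. By (\ref{key}.4--5), the pair $(Y',\Gamma'+u'H')$ is lc for $u'=u$, and it is not lc at $y$ for $u'>u$.

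Over a neighborhood of $y$, take the index one cover $W$ of the Weil divisor $H'$ \cite[5.19]{KM}. It is \'etale in codimension $1$. So the preimage $\Theta$ of $\Gamma'$ has the same coefficients as $\Gamma'$. After shrinking, the preimage of $H'$ is the divisor of a regular function $h'$. By \cite[5.20]{KM}, $u$ is the threshold of $h'$ on $(W,\Theta)$ at a point $w$ over $y$. This proves (1).

For (2), let $S_0$ be a component of $\Theta$ through $w$ and $S$ its normalization. By adjunction, $(K_W+\Theta)|_S=K_S+\Theta_S$, where $(S,\Theta_S)$ is lc and has standard coefficients \cite[Sec.16]{K92}. The function $h'$ does not vanish identically on $S_0$, since $u>0$. By inversion of adjunction \cite{Kaw}, $(W,\Theta+u'\dv h')$ is lc near $S_0$ iff $(S,\Theta_S+u'\dv(h'|_S))$ is lc. Thus $u$ is the threshold of $h'|_S$ at some point of $S$. \qed

\section{Multiplier ideals}

\begin{say}[Proof of (\ref{mult})]
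We may assume that $X$ is affine. Let $\pi:Y\to X$ be a projective log resolution of $(X,\Delta+\dv f)$. For a prime divisor $F\subset Y$, let $A_F>0$ be its log discrepancy with respect to $(X,\Delta)$, and set $N_F=\mult_Ff$. By definition,
$$
\J(f^s)=\{g:\ \mult_Fg>sN_F-A_F\ \text{ for every }F\subset Y\}.
$$

Let $\Sigma$ be the set of those $F$ with $N_F>0$ that are exceptional or satisfy $A_F\le aN_F$. If $F$ is not exceptional and $N_F>0$, then $A_F/N_F\in\T_1(I)\subset\T_n(I)$. Hence $A_F\ge bN_F$ for every $F\notin\Sigma$. Set
$$
H=\sum_{F\notin\Sigma}N_FF
\qquad\text{and}\qquad
\Gamma=\sum_{F\in\Sigma}F+\sum_{F\notin\Sigma}\gamma_FF.
$$
Here $\gamma_F=1-A_F$ if $F$ is not exceptional. If $F\notin\Sigma$ is exceptional, then $N_F=0$, and we choose a rational $\gamma_F$ with $\max\{0,1-A_F\}<\gamma_F<1$. With these choices (\ref{key}.1) holds for $h=f$ and all $0<u_0<u_1<b$.

Since $K_Y+\sum(1-A_F)F\sim_{\Q,X}0$ and $\sum N_FF\sim0$, we have
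$$
K_Y+\Gamma+uH\ \sim_{\Q,X}\ D_u:=\sum_{F\in\Sigma}(A_F-uN_F)F+D,
$$
where $D\ge0$ is the sum, with positive coefficients, of the exceptional divisors not in $\Sigma$. Note that $\pi_*D_u\le0$ for $u\ge a$.

Let $g\neq0$ be a product of $K$ elements of $\J(f^s)$, and suppose that $g\notin\J(f^t)$. Then
$$
u_1:=\min_{N_F>0}\frac{A_F+\mult_Fg}{N_F}\ \le\ t.
$$
Let $E$ attain the minimum. Then $A_E\le u_1N_E<bN_E$, so $E\in\Sigma$. The divisor $D^+:=D_{u_1}+\dv(g\circ\pi)$ is effective and does not contain $E$.

We claim that $A_E\le aN_E$. If not, choose a rational $u_0$ with $a<u_0<A_E/N_E\le u_1$, and apply (\ref{key}) with $D^-=D_{u_0}$. We obtain $u\in(a,b)$ and a model $Y'$ on which $D_u$ is nef over $X$. By the negativity lemma $D_u\le0$ on $Y'$, so every component of $D$ has been contracted. Therefore the coefficients of $\Gamma'$ lie in $I$, and $u\in\T_n(I)$ by (\ref{adj}.1). This contradicts our assumption and proves the claim.

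Now (\ref{outline}.1) gives
$$
\mult_Eg=u_1N_E-A_E\le tN_E-A_E\le K(sN_E-A_E).
$$
But each of the $K$ factors of $g$ has multiplicity greater than $sN_E-A_E$ along $E$. This is a contradiction. \qed
\end{say}

\section{Estimating integrals in families}

In this section $a<s<t<b$ are as in (\ref{main}), the numbers $s,t,K$ are rational, and $K\ge\frac{t-a}{s-a}$. We work on the cubes $Q=[-1,1]^{2n}$ and $2Q$ in $\C^n$. We write $\phi\asymp\phi'$ if $\phi/\phi'$ is bounded above and below by positive constants.

The local computation in the next proof is the usual one for a degenerating family of volume forms; see for instance \cite{BJ}. The new point is the comparison of the two orders of growth.

\begin{lem}\label{curve}
Let $F,G\in\C[z_1,\dots,z_n,\tau]$ and let $M\ge1$ be an integer. Then there is a $C$ such that, for all small real $\tau>0$,
$$
\int_Q\frac{(|G|^2+\tau^{2M})^K}{(|F|^2+\tau^{2M})^t}\ \le\
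C\,|\log\tau|^n\left(\int_{2Q}\frac{|G|^2+\tau^{2M}}{(|F|^2+\tau^{2M})^s}\right)^K.
$$
\end{lem}

Proof. Set $X=\mathbb A^{n+1}$ and $X_0=(\tau=0)$. Take a projective log resolution $\pi:Y\to X$ of the ideals $(\tau)$, $(F,\tau^M)$ and $(G,\tau^M)$ that is an isomorphism outside $X_0$. Let $E_i$ be the components of $\pi^{-1}(X_0)$, and let $m_i,N_i,L_i$ be the multiplicities of the three ideals along $E_i$. Define $A_i$ by
$$
\dv\pi^*\Bigl(dz_1\wedge\dots\wedge dz_n\wedge\frac{d\tau}{\tau}\Bigr)=\sum(A_i-1)E_i .
$$
The birational transform of $X_0$ has $A_i=0$.

Remove from $X$ those closed sets $\pi(E_i)$ that are disjoint from $Q\times\{0\}$, and discard the corresponding indices. Set
$$
\psi=\max_i\frac{tN_i-A_i-KL_i}{m_i}.
$$
Let $E$ be a divisor that attains the maximum, with numbers $m,N,L,A$.

{\it Step 1: $A\le aN$.} Put $\Gamma=\sum E_i$. For general $\lambda\in\C$ we have on $Y$
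$$
\dv(F+\lambda\tau^M)=\sum N_iE_i+H,\qquad \dv(G+\lambda\tau^M)=\sum L_iE_i+H_1,
$$
where $H,H_1$ are general members of base point free linear systems. So they contain no $E_i$, and $\Gamma+H$ is a reduced snc divisor. Since $t<1$, (\ref{key}.1) holds for $h=\tau$ and $u_1=t$. Moreover
$$
K_Y+\Gamma+uH\ \sim_\Q\ D_u:=\sum(A_i-uN_i)E_i,\qquad \pi_*D_u\le0\quad\text{for }u\ge0.
$$
By the choice of $\psi$, the divisor
$$
D^+:=D_t+\psi\dv\tau+K\dv(G+\lambda\tau^M)
$$
is effective and does not contain $E$.

Suppose that $A>aN$. Choose a rational $u_0\in(a,t)$ with $A>u_0N$, and apply (\ref{key}) with $D^-=D_{u_0}$. We obtain $u\in(a,t]$ and a model $Y'$. The divisor $\Gamma'$ is reduced. Its support is the zero set of $\tau$ on $Y'$, so it contains the center of $E$. Thus $u\in\T_n$ by (\ref{adj}.2), a contradiction. Hence $A\le aN$, and (\ref{outline}.1) gives
$$
\psi\ \le\ K\cdot\frac{sN-A-L}{m}.
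\eqno{(\ref{curve}.1)}
$$

{\it Step 2: the two integrals.} Take a point of $\pi^{-1}(X_0)$ and number the divisors through it as $E_0,\dots,E_p$. On a small polydisc around it, choose coordinates $x_0,\dots,x_n$ with $|x_i|<1$ and $\tau=\prod_{i\le p}x_i^{m_i}$. A fiber of $\tau$ has at most $m_0$ sheets over the $(x_1,\dots,x_n)$-space. Lebesgue measure on the fiber is comparable, uniformly in $\tau$, to
$$
\prod_{i=0}^p|x_i|^{2A_i}\cdot\prod_{i=1}^p\frac{dV(x_i)}{|x_i|^2}\cdot\prod_{i>p}dV(x_i).
$$
Also $|F|^2+\tau^{2M}\asymp\prod_{i\le p}|x_i|^{2N_i}$ and $|G|^2+\tau^{2M}\asymp\prod_{i\le p}|x_i|^{2L_i}$.

On the fiber we have $\tau\le|x_i|<1$ for $i\le p$, and
$$
\prod_{i\le p}|x_i|^{2(A_i+KL_i-tN_i)}\ \le\ \prod_{i\le p}|x_i|^{-2\psi m_i}=\tau^{-2\psi}.
$$
Since $\pi$ is proper, finitely many such polydiscs cover $\pi^{-1}(Q\times\{\tau\})$ for all small $\tau$. So the integral over $Q$ is at most $C\tau^{-2\psi}|\log\tau|^n$.

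Since $\pi(E)$ meets $Q\times\{0\}$, there is a point of $E$ that lies on no other $E_i$ and maps to the interior of $2Q$. There $p=0$. A polydisc around this point contributes at least $c\,\tau^{-2(sN-A-L)/m}$ to the integral over $2Q$, for some $c>0$. Now use (\ref{curve}.1). \qed

\begin{lem}\label{poly}
For every $k$ and every rational $\epsilon>0$ there is a $C$ such that
$$
\int_Q\frac{(|R|^2+r^2)^K}{(|P|^2+r^2)^t}\ \le\
C\,r^{-\epsilon}\left(\int_{2Q}\frac{|R|^2+r^2}{(|P|^2+r^2)^s}\right)^K
$$
for all $0<r\le1$ and all polynomials $P,R$ of degree $\le k$ whose coefficients have absolute value $\le1$.
\end{lem}

Proof. In order to use curve selection, we first replace the integrals by semialgebraic functions.

Let $J$ be a compact real interval, with Lebesgue measure $\mu$ normalized to have total mass $1$. For a measurable function $w$ on $J$ with $\Lambda^{-1}\le w\le\Lambda$, set
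$$
w^*=\sup_{\lambda>0}\ \lambda\cdot\mu\{w\ge\lambda\}.
$$
Then $\Lambda^{-1}\le w^*\le\Lambda$. From $\int w\,d\mu=\int_0^\Lambda\mu\{w\ge\lambda\}\,d\lambda$ we get
$$
w^*\ \le\ \int w\,d\mu\ \le\ (1+2\log\Lambda)\,w^*.
$$
If $w$ is jointly semialgebraic in the point of $J$ and some parameters, then $w^*$ is semialgebraic in the parameters. Indeed, $\{w\ge\lambda\}$ is a union of a bounded number of intervals and points, whose end points are semialgebraic functions of $\lambda$ and the parameters.

Let $I_1$ and $I_2$ be the integrals over $Q$ and $2Q$. Their integrands are semialgebraic, and we can take $\log\Lambda=O(\log\frac2r)$. Apply the operation $w\mapsto w^*$ to each of the $2n$ real variables in turn. This gives positive semialgebraic functions $W_1,W_2$ of $(P,R,r)$ such that
$$
W_j\ \le\ I_j\ \le\ C\bigl(\log\tfrac2r\bigr)^{2n}W_j .
\eqno{(\ref{poly}.1)}
$$
It is therefore enough to show that $W:=r^{\epsilon/2}W_1/W_2^K$ is bounded.

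Suppose not. The parameters $(P,R,r)$ range over a bounded set. Apply the curve selection lemma \cite[8.1.13]{BCR} to the graph of $1/W$. We get an arc $(P(\tau),R(\tau),r(\tau))$, real analytic at $\tau=0$, along which $W\to\infty$ as $\tau\to0^+$. Since $W$ is bounded when $r$ stays away from $0$, we have $r(\tau)\asymp\tau^M$ for some integer $M\ge1$.

Let $F,G$ be the Taylor polynomials of order $M$ in $\tau$ of $P(\tau),R(\tau)$. On $2Q$ we have
$$
|P|^2+r^2\asymp|F|^2+\tau^{2M}\qquad\text{and}\qquad|R|^2+r^2\asymp|G|^2+\tau^{2M}.
$$
By (\ref{curve}) and (\ref{poly}.1), $W_1/W_2^K$ is at most a constant times a power of $|\log\tau|$ along the arc. Hence $W\to0$, a contradiction. \qed

\section{Taylor polynomials and integrals}

In \cite{DK} and \cite{K08}, a function is compared with its Taylor polynomial of degree $k$, at a cost of order $n/k$ in the threshold. We do something similar for integrals, treating each level of $|f|$ separately.

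\begin{say}[Proof of (\ref{main}.1)]
Since $K>\frac{t-a}{s-a}$, there are rational numbers $s',t',K'$ with
$$
a<s'\le s,\qquad t<t'<b,\qquad \frac{t'-a}{s'-a}\le K'\le K.
$$
Choose an integer $k$ and a rational $\epsilon>0$ such that
$$
\epsilon+\frac{2nK'}{k}\ \le\ t'-t .
$$
Below, $C$ denotes constants that depend only on these choices and on $n$.

We may assume that $g\ne0$ and that the right side of (\ref{main}.1) is finite. Both sides are homogeneous of degree $2K$ in $g$, so we may normalize
$$
\int_B|g|^2|f|^{-2s}=\vol\bigl(\tfrac14B\bigr).
$$
Since $|f|\le1$, the mean value inequality gives $|g|\le1$ on $\frac34B$. We have to bound the left side of (\ref{main}.1) by a constant.

Fix $0<r\le1$ and put $\rho=r^{1/k}/(16\sqrt{2n})$. For $p\in\frac12B$, let $P,R$ be the Taylor polynomials of degree $k$ of $f(p+\rho z)$ and $g(p+\rho z)$. Both $f$ and $g$ are bounded by $1$ on the ball of radius $\frac14$ around $p$. By the Cauchy estimates, the coefficients of $P$ and $R$ have absolute value $\le1$. For $z\in2Q$, the homogeneous parts of degree $j$ of the two Taylor series are at most $(4\rho|z|)^j\le2^{-j}r^{j/k}$. Hence on $2Q$
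$$
|f(p+\rho z)-P(z)|\le r\qquad\text{and}\qquad|g(p+\rho z)-R(z)|\le r .
$$
So $|f|^2+r^2$ and $|P|^2+r^2$ agree up to a factor of $3$, and likewise for $g$ and $R$. Applying (\ref{poly}) with $s',t',K'$ we get
$$
\int_{p+\rho Q}\frac{(|g|^2+r^2)^{K'}}{(|f|^2+r^2)^{t'}}\ \le\
C\rho^{2n}r^{-\epsilon}\left(\rho^{-2n}\int_B\frac{|g|^2+r^2}{(|f|^2+r^2)^{s'}}\right)^{K'}.
$$
The last integrand is at most $|g|^2|f|^{-2s}+1$, so its integral is bounded by a constant. Cover $\frac12B$ with $C\rho^{-2n}$ cubes $p+\rho Q$ and add up. This gives
$$
\int_{\frac12B}\frac{(|g|^2+r^2)^{K'}}{(|f|^2+r^2)^{t'}}\ \le\ Cr^{-\epsilon-2nK'/k}\ \le\ Cr^{-(t'-t)}.
$$

On the set $S_r=\{z\in\frac12B:\frac r2<|f(z)|\le r\}$ we have
$$
\frac{|g|^{2K}}{|f|^{2t}}\ \le\ 8\,r^{2(t'-t)}\,\frac{(|g|^2+r^2)^{K'}}{(|f|^2+r^2)^{t'}} .
$$
Thus $\int_{S_r}|g|^{2K}|f|^{-2t}\le Cr^{t'-t}$. Summing over $r=1,\frac12,\frac14,\dots$ completes the proof. \qed
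\end{say}

\section{Comments on sharpness}

\begin{say}[Proof of the last assertion of (\ref{main})]
Let $f_0$ be a germ with $c_0(f_0)=a$. After rescaling the coordinates and $f_0$, we may assume that $|f_0|\le\frac12$ on $B$ and that $|f_0|^{-2a'}$ is integrable on $B$ for every $a'<a$. Fix $0<a'<a$ and let $0<r<\frac12$.

Since $s<1$, for every $w\in\C$ the mean of $|w-\delta|^{-2s}$ over the disc $|\delta|\le r$ is at most
$$
C(|w|+r)^{-2s}\ \le\ Cr^{-2(s-a')}|w|^{-2a'}.
$$
By Fubini's theorem there is a $\delta$ with $|\delta|\le r$ and
$$
\int_B|f_0-\delta|^{-2s}\ \le\ Cr^{-2(s-a')}.
$$

On a log resolution of $f_0$, take a divisor that computes $c_0(f_0)$ and a general point of it lying over $\frac12B$. A neighborhood of this point shows that $\{|f_0|\le r\}\cap\frac12B$ has volume at least $c\,r^{2a}$ for some $c>0$. On this set $|f_0-\delta|\le2r$, so
$$
\int_{\frac12B}|f_0-\delta|^{-2t}\ \ge\ \tfrac c4\,r^{-2(t-a)}.
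$$
Apply (\ref{main}.1) to $f=f_0-\delta$ and $g=1$, and let $r\to0$. We get $K(s-a')\ge t-a$. Now let $a'\to a$. \qed
\end{say}

Finally we show that there is no gap for integrals over the whole ball.

\begin{prop}\label{boundary}
Let $n\ge4$, $m\ge2$ and $k=(2n-3)m+2$. For general $\lambda\in\C$ set
$$
f=G^2+\lambda z_2^k,\qquad\text{where}\quad G=1-z_1^2-z_2^2-z_2^{2m}.
$$
Then, for $\frac12<s<1$, the integral $\int_B|f|^{-2s}$ is finite iff $s<1-\frac1{2k}$.
\end{prop}

Proof. By Bertini's theorem, $(f=0)$ is smooth outside $(G=z_2=0)$. This set meets the closed ball only at $(\pm1,0,\dots,0)$. By symmetry it is enough to work near $(1,0,\dots,0)$. There $G$, $z_2$ and $z'=(z_3,\dots,z_n)$ are local coordinates. With $y_j=\operatorname{Im}z_j$, the ball is given by
$$
2y_1^2+2y_2^2+|z'|^2\ <\ \re G+\re z_2^{2m}.
\eqno{(\ref{boundary}.1)}
$$

Decompose the region dyadically into pieces on which $|z_2|\asymp\rho$ and $\max\{|G|,\rho^{k/2}\}\asymp\gamma$. For fixed $z_2$, the integral of $|f|^{-2s}$ in the variable $G$ over such a piece is $O(\gamma^{2-4s})$. By (\ref{boundary}.1), each of the $2n-3$ real coordinates $y_2,z'$ is $O(\gamma^{1/2}+\rho^m)$. So the piece contributes at most
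$$
C\rho\,\gamma^{2-4s}\bigl(\gamma^{n-3/2}+\rho^{k-2}\bigr).
$$
The first term is summable, since $n+\frac12-4s>0$. The sum of the second term over $\gamma\ge\rho^{k/2}$ is $O(\rho^{2k(1-s)-1})$. This is summable over $\rho$ if $s<1-\frac1{2k}$.

Conversely, for a small constant $c>0$ consider the region
$$
\rho\le\re z_2\le2\rho,\qquad |y_2|\le c\rho^m,\qquad|z'|\le c\rho^m,\qquad|G|\le\rho^{k/2}.
$$
For small $\rho$ we have there $\re z_2^{2m}\ge\frac12\rho^{2m}$ and $y_1=O(\rho^{m+1})$. Also $G=o(\rho^{2m})$, because $k>4m$. So the region lies in the ball by (\ref{boundary}.1). Its volume is $\asymp\rho^{2k-1}$, and $|f|=O(\rho^k)$ on it. It therefore contributes at least a constant times $\rho^{2k(1-s)-1}$. The sum over dyadic $\rho$ diverges if $s\ge1-\frac1{2k}$. \qed

\end{document}
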